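\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\i}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}

\title{Slow passage through a Hopf bifurcation in reaction--diffusion systems: Exponential asymptotics and the space-time buffer curve}
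\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when and where oscillations set in as an analytic, spatially heterogeneous reaction--diffusion system is driven through a Hopf bifurcation at a slow rate $\eps$. The number of species and the space dimension are arbitrary. The kinetics are assumed to have the generic complex singularity, a fold of the critical manifold. The diffusivity is $\delta\eps^2$ with $\delta$ small and fixed, a scale on which diffusion changes the delay by an amount independent of $\eps$. We prove that every bounded solution that starts near the equilibrium early enough leaves it within $O(\eps)$ of the set $\re S(x,\mu)=0$, where $S$ solves a complex Hamilton--Jacobi equation issuing from the fold. We also obtain the amplitude and the phase of the emerging oscillation. Such space-time buffer curves were previously known from formal asymptotics and simulations. The proof rests on maximum principles for holomorphic approximate solutions and needs no assumption on contact points.
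\end{abstract}

\section{Introduction}
The subject of this paper is the system
\begin{equation}\label{sys}
\begin{cases}
u'=\delta\eps^2D\nabla^2u+f(u,x,\mu,\eps),\\
\mu'=\eps,
\end{cases}
\end{equation}
with $u\in\R^n$, $n\ge2$, $x\in\R^m$ and $0<\eps\ll1$. Here $f$ is real-analytic, $D$ is a real matrix whose eigenvalues have positive real part, $\nabla^2$ is the Laplacian in $x$, and $\delta\ge0$ does not depend on $\eps$. We use $\mu$ as time. At each $x$, the kinetics have an equilibrium $\phi(x,\mu)$ that loses stability in a Hopf bifurcation as $\mu$ increases.

For ordinary differential equations, the loss of stability is delayed \cite{Sh,N87,N88}, and the delay saturates at a buffer point determined by a singularity in complex time. Hayes, Kaper, Szmolyan and Wechselberger \cite{HKSW}, and then Christensen and Kristiansen \cite{CK}, computed the underlying exponentially small splitting when an eigenvalue has a simple complex zero. Neishtadt \cite{N26} recently treated the generic singularity, a complex fold, and located the exit time up to $O(\eps|\log\eps|)$.

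Kaper and Vo \cite{KV} observed that the delay persists in reaction--diffusion equations and that the exit time depends on $x$. Goh, Kaper and Vo \cite{GKV,GKV2} called its graph the \emph{space-time buffer curve} (or surface). They computed it for the complex Ginzburg--Landau equation from the linearized equation, treating the nonlinear terms formally. Rigorous results establish that a delay occurs \cite{Su}, reduce the problem to a center manifold under a spectral gap \cite{ADVW}, or concern scalar equations, where the critical eigenvalue is real \cite{DKP}. To our knowledge, no space-time buffer curve has been established rigorously for a nonlinear reaction--diffusion system. We do this for \eqref{sys}.

\subsection{Problem description}
All assumptions are made at one point $x_0$. Let $\phi(\mu)$, $\mu\in[\mu_0,\mu_1]$, be an analytic branch of zeros of $f(\cdot,x_0,\mu,0)$, and let $A(\mu)=f_u(\phi(\mu),x_0,\mu,0)$.
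\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} On $[\mu_0,\mu_1]$, the matrix $A$ has simple eigenvalues $\lambda=\alpha-\i\beta$ and $\nu=\alpha+\i\beta$, with $\beta>0$. There is a $\mu_H$ such that $\alpha\lessgtr0$ for $\mu\lessgtr\mu_H$. All other eigenvalues have real part less than $\min\{\alpha,0\}$.
\item\label{A2} There are points $\mu_0<\mu_s<\mu_H<\mu_u<\mu_1$ and a Jordan domain $\cD$ bounded by $[\mu_s,\mu_u]$ and two arcs $\Gamma_s,\Gamma_u$, which run through the open upper half-plane from $\mu_s,\mu_u$ to a point $\mu_*$. The functions $\phi$ and $\lambda$ continue analytically to $\operatorname{cl}\cD\setminus\{\mu_*\}$, and near $\mu_*$ they are analytic in
\[
t=(\mu-\mu_*)^{1/2},\qquad\text{with}\quad\lambda=\lambda_1t+O(t^2),\quad\lambda_1\ne0.
\]
The function $f$ continues analytically in all variables along this branch. The eigenvalue $\lambda$ is simple on $\operatorname{cl}\cD$, and $A$ is invertible there except at $\mu_*$.
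\item\label{A3} The arcs are elliptic paths: $\re\Phi=0$ on $\Gamma_s\cup\Gamma_u$, where $\Phi(\mu)=\int_{\mu_*}^\mu\lambda$.
\end{enumerate}
Thus $\mu_*$ is a nondegenerate fold, as in \cite{N26}. Two further assumptions keep other modes from taking over.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} For $\mu\ne\mu_*$ on $\Gamma_s\cup\Gamma_u$, endpoints included, $\lambda(\mu)$ is the only eigenvalue of $A(\mu)$ on the ray $(0,\infty)\lambda(\mu)$. No eigenvalue of $A(\mu_*)$ lies on a limit of the rays $(0,\infty)\lambda(\mu)$ as $\mu\to\mu_*$ in $\cD$.
\item\label{B2} For $\mu\in[\mu_0,\mu_1]$ and $q\ge0$, the eigenvalues of $A(\mu)-qD$ have real part at most $\alpha(\mu)$.
\end{enumerate}
Assumption \ref{B2} excludes Turing-type instabilities. It holds automatically if $D$ is scalar.

The fold persists for $x$ near $x_0$, say at $(u,\mu)=(u_*(x),\mu_*(x))$. Then $\phi$, $A$, $\lambda$ and $\Phi$ become analytic functions of $x$ and $t=(\mu-\mu_*(x))^{1/2}$. For small $q$, let $\Lambda(x,\mu,q)$ be the eigenvalue of $A+qD$ that continues $\lambda$. We define the \emph{phase} $S(x,\mu)$ by
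\begin{equation}\label{HJ}
\partial_\mu S=\Lambda(x,\mu,\delta\,\nabla S\cdot\nabla S),\qquad S=O(t^3).
\end{equation}
The dot product is bilinear, and $\nabla$ is always taken at fixed $\mu$. Let $\xi$ and $\xi^*$ be right and left eigenvectors of $A+\delta(\nabla S\cdot\nabla S)D$ for this eigenvalue, with $\xi^*\xi=1$. With derivatives of $f$ evaluated at $(\phi,x,\mu,0)$, set
\begin{gather*}
\phi_1=A^{-1}(\partial_\mu\phi-f_\eps),\qquad A_1=f_{uu}[\phi_1,\cdot\,]+f_{u\eps},\\
\cQ_1a=\partial_\mu a-\delta D\big(2\nabla S\cdot\nabla a+(\nabla^2S)a\big)-A_1a.
\end{gather*}
The \emph{amplitude} $a_0=b_0\xi$, with $b_0$ scalar, is defined by the transport equation
\begin{equation}\label{transport}
\xi^*\cQ_1a_0=0,\qquad a_0=-2\i(\phi-u_*)+O(t^2).
\end{equation}
Lemma \ref{phase} shows that $S$ and $a_0$ are well defined for small $\delta$.

For real $x$, let $\mu_b(x)$ be the root near $\mu_u$ of
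\[
\re S(x,\mu_b(x))=0.
\]
For $\delta=0$, this is the buffer point $\mu_u(x)$ of the kinetics at $x$. In general,
\begin{equation}\label{shift}
\mu_b(x)=\mu_u(x)-\frac{\delta}{\alpha(x,\mu_u(x))}\re\int_{\mu_*(x)}^{\mu_u(x)}(\xi^*D\xi)\,\nabla\Phi\cdot\nabla\Phi\,d\mu+O(\delta^2).
\end{equation}

\subsection{Main results}
\begin{theorem}\label{main}
Assume \ref{A1}--\ref{A3}, \ref{B1} and \ref{B2}. Let $\mathcal O$ be a small real neighborhood of $x_0$, and let $M>0$. There are a neighborhood $\mathcal O'\subset\mathcal O$ of $x_0$ and numbers $\delta_0,\eta_0>0$ such that the following holds for each $\delta\in[0,\delta_0]$. Let $u$ be a classical solution of \eqref{sys} on $\mathcal O\times[\mu_0,\mu_1]$ with
\[
|u|\le M,\qquad|u(\cdot,\mu_0)-\phi(\cdot,\mu_0)|\le\eta_0.
\]
Then, as $\eps\to0$,
\begin{equation}\label{expansion}
u=\phi+2\re\Big[(a_0+o(1))\,\e^{S/\eps}\Big]+O\big(\eps+\e^{2\re S/\eps}\big)
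\end{equation}
for $x\in\mathcal O'$ and $\mu_H\le\mu\le\mu_b(x)$, uniformly in $x$, $\mu$ and $u$.
\end{theorem}

\begin{remark}
No boundary conditions are imposed, and the initial data need not be analytic. The solution may already oscillate with large amplitude elsewhere in $\mathcal O$. If the assumptions hold at every point of a compact set, then one pair $\delta_0,\eta_0$ serves for the whole set.
\end{remark}

The assumptions can be verified for the forced complex Ginzburg--Landau equation, the model used in \cite{KV,GKV}.

\begin{proposition}\label{CGL}
Let $\re b=1$ and $\re d>0$, and let $\omega>0$ and $I$ be real-analytic and real-valued. The equation
\begin{equation}\label{cgl}
z'=\delta\eps^2d\,\nabla^2z+(\mu-\i\omega(x))z-b|z|^2z+I(x),\qquad\mu'=\eps,
\end{equation}
satisfies all five assumptions at $x_0$, with $\mu_1=-\mu_0=2\omega(x_0)$, provided that $I_0=I(x_0)\omega(x_0)^{-3/2}$ is nonzero and small enough. If $I\equiv I_0\omega^{3/2}$, then
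\[
\mu_b=\mu_u-\delta\,k(I_0)\,\omega^2|\nabla\omega|^2+O(\delta^2),\qquad\lim_{I_0\to0}k(I_0)=\tfrac23(\re d-\im d).
\]
\end{proposition}

For $d>0$ on a torus, the bound $M$ follows from the maximum principle. In that case diffusion \emph{advances} the onset wherever $\nabla\omega\ne0$.

The maximal delay follows directly from \eqref{expansion}.

\begin{corollary}\label{delay}
In the setting of Theorem \ref{main}, fix $\eta>0$ small enough. For small $\eps$ and $x\in\mathcal O'$, there is a first time $\mu_\eta(x)\ge\mu_H$ at which $|u-\phi|=\eta$, and
\[
\mu_\eta(x)=\mu_b(x)+\eps\,\frac{\log\eta+O(1)}{\re\partial_\mu S(x,\mu_b(x))}.
\]
The bound on the $O(1)$ term is independent of $\eta$, $x$, $\eps$ and $u$.
\end{corollary}

\subsection{Discussion}
By \eqref{shift}, applying the ODE theory at each point separately gives an onset time whose error does not vanish with $\eps$. The reason is that nearby points drift out of phase, so that the oscillation has the wave vector $\im\nabla S/\eps$.

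The case $\delta=0$ covers ODEs with any number of fast variables. There the exit time has no $\eps\log\eps$ term, in contrast to the class studied in \cite{CK}. This sharpens the estimate of \cite{N26} for systems with $\mu'=\eps$. The papers \cite{CK,N26} also restrict the contact points or the slopes of the elliptic paths inside $\cD$, whereas \ref{B1} concerns only the two boundary arcs.

The theorem has limits. It requires a small $\delta$, and it does not cover the base scaling of \cite{GKV}, which has diffusivity $\eps$ and a source of size $\sqrt\eps$. It also excludes the nongeneric singularity of \cite{CK} and the feedback of $u$ on the slow variable, which \cite{N26} allows.

The main obstacle in the proof is that \eqref{sys} cannot be solved backward in time or along general complex paths. We therefore replace the slow manifolds by holomorphic approximate solutions whose residuals are much smaller than their splitting.

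Several ingredients have known origins. Elliptic paths, and exponential accuracy through repeated corrections on shrinking domains, are due to Neishtadt \cite{N87,N88}. The Riccati equation at the fold appears in \cite{Ca,N26}. Computing a difference near the singularity and carrying it to the real axis is the strategy of \cite{HKSW,CK}. Complex rays were used formally in exponential asymptotics for PDEs by Chapman and Mortimer \cite{CM}. Lemma \ref{WKB} is an analytic WKB construction in the manner of \cite{Sj}, with the norms of Nagumo \cite{Na}. Lemmas \ref{inverse} and \ref{maxp} and Proposition \ref{carry} are in the spirit of Zerner's theorem on continuation across noncharacteristic boundaries \cite{Ze}.

\subsection{Outline}
Section \ref{s2} constructs $S$, $a_0$ and two families of complex domains. In Section \ref{s3}, we build attracting and repelling slow states on these domains and compute their difference near the fold. Section \ref{s4} carries the difference to the real axis. Sections \ref{s5}, \ref{s6} and \ref{s7} prove Theorem \ref{main}, Proposition \ref{CGL} and Corollary \ref{delay}.

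\section{Basic properties}\label{s2}
\subsection{The phase and the amplitude}
Write $\phi=u_*+t\xi_0+O(t^2)$. Since $A=A(\mu_*)+tf_{uu}[\xi_0,\cdot\,]+O(t^2)$ and $\lambda_1\neq0$, we have $\xi_0\ne0$. Expanding the equation $f=0$ and the eigenvalue $\lambda$ in $t$ gives
\begin{equation}\label{fold}
A(\mu_*)\xi_0=0,\qquad\xi_0^*f_{uu}[\xi_0,\xi_0]=\lambda_1,\qquad\xi_0^*f_\mu=-\tfrac12\lambda_1,
\end{equation}
where $\xi_0^*$ is the left null vector with $\xi_0^*\xi_0=1$. The fold is therefore nondegenerate. By Lyapunov--Schmidt reduction and the Morse lemma, it persists for complex $x$ near $x_0$. Away from the fold, the implicit function theorem applies. Hence $\phi$, $A$ and $\lambda$ are holomorphic in $(x,t)$ for $x$ near $x_0$ and $t$ in a fixed simply connected neighborhood of the image of $\operatorname{cl}\cD$.

\begin{lemma}\label{phase}
On a slightly smaller set, and for small $\delta$, the problems \eqref{HJ} and \eqref{transport} have unique solutions holomorphic in $(x,t,\delta)$. They satisfy
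\[
S=\Phi+O(\delta t^4),\qquad\nabla S=O(t),\qquad|a_0|\asymp|t|,
\]
and \eqref{shift} holds.
\end{lemma}

\begin{proof}
Regard $\Lambda$ as a function of $(x,t,q)$, and put $q=\delta p\cdot p$ and $J=1+2\delta\Lambda_q\,p\cdot\nabla\mu_*$. Along a characteristic of \eqref{HJ}, we have $dx/d\mu=-2\delta\Lambda_qp$, and so $dt/d\mu=J/(2t)$. With $t$ as parameter, the characteristic system reads
\[
J\frac{dx}{dt}=-4\delta t\Lambda_qp,\qquad J\frac{dp}{dt}=2t\Lambda_x-\Lambda_t\nabla\mu_*,\qquad J\frac{dS}{dt}=2t(\Lambda-2q\Lambda_q).
\]
It is regular at $t=0$, where we prescribe $(x,p,S)=(y,0,0)$. For $\delta=0$ it is solved by quadratures, with $x\equiv y$. So for small $\delta$ the solution exists on the required set, and $y\mapsto x$ is invertible.

The form $dS-p\cdot dx-\Lambda\,d\mu$ annihilates the characteristic field and is invariant under its flow. It vanishes on the initial manifold, because $S$, $p$ and $\Lambda$ vanish there. Hence $p=\nabla S$, and \eqref{HJ} holds. Moreover, $p=O(t)$ and $\partial_\mu(S-\Phi)=O(\delta t^2)$. The Taylor coefficients of $S$ in $\delta$ are determined recursively by \eqref{HJ}, which gives uniqueness. Since $\Lambda_q=\xi^*D\xi$, the coefficient of $\delta$ gives \eqref{shift}.

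Choose $\xi$ holomorphic, with $\xi=\xi_0$ at $t=0$. For scalar $b$, put
\[
\cV b:=\xi^*\cQ_1(b\xi)=Vb+(\xi^*\cQ_1\xi)b,\qquad V=\partial_\mu-2\delta\Lambda_q\nabla S\cdot\nabla.
\]
We have $\phi_1=\xi_0/(2\lambda_1t^2)+O(1/t)$. By \eqref{fold}, $\xi^*\cQ_1\xi=-1/(2t^2)+O(1/t)$. Along characteristics, $V=\frac{J}{2t}\frac d{dt}$ with $J=1+O(t)$. So $\cV b_0=0$ is a regular linear ODE for $b_0/t$, with initial value $-2\i$.
\end{proof}

Note that $\cV b=b_0V(b/b_0)$.

\subsection{Normalizations}
We replace $x$ by $x_0+\rho x$, with $\rho$ small, and rename $\delta/\rho^2$ as $\delta$. The form of \eqref{sys} is unchanged, and $x$ may now range over the complex ball $|x|<20$. It suffices to prove the theorem for real $|x|\le1$ when $\rho$ and the new $\delta$ are small.

For a holomorphic function $F$, put $\widetilde F(x,\mu)=\overline{F(\bar x,\bar\mu)}$. We call $F$ \emph{symmetric} if $\widetilde F=F$, and we extend $\phi$ and $A$ to the lower half-plane by symmetry. Let $\tau_*=\mu_*(0)$. We define a coordinate $\tau$ by $\mu=\ell_0(x)+\ell_1(x)\tau$, where $\ell_0,\ell_1$ are chosen so that $\tau_*$ and $\bar\tau_*$ correspond to $\mu_*(x)$ and $\widetilde\mu_*(x)$. These coefficients are symmetric, $\ell_0=O(\rho)$ and $\ell_1=1+O(\rho)$. All polydiscs are taken in the coordinates $(x,\tau)$. We put
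\[
r=\frac{|\tau-\tau_*||\tau-\bar\tau_*|}{|\tau_*-\bar\tau_*|},\qquad F^\sharp(\tau)=F(\re\tau+\i|\im\tau|).
\]

Until the end of Section \ref{s5}, the symbols $\lambda$, $\alpha$, $\beta$ and $\Phi$ refer to $x=0$ unless $x$ is displayed, and $H=\re\Phi$. In the upper half-plane,
\begin{equation}\label{near}
|\lambda|\asymp\sqrt r,\qquad\lambda(x,\tau)=(1+O(\rho))\lambda(\tau),\qquad S(x,\tau)=\Phi(\tau)+O\big((\rho+\delta)r^{3/2}\big).
\end{equation}
By \ref{A1} and \ref{A3}, $H>0$ on $[\mu_0,\mu_s)$ and $H<0$ on $(\mu_s,\mu_u)$. The maximum principle gives $H<0$ in $\cD$, so the angle of $\cD$ at $\tau_*$ is $2\pi/3$. The angles at $\mu_s$ and $\mu_u$ are acute, because $\beta>0$. Also, $\im\Phi>0$ on $\Gamma_s$ and $\im\Phi<0$ on $\Gamma_u$, away from $\tau_*$.

Two small parameters $\sigma$ and $\kappa$ appear below. We choose first $\sigma$, then $\kappa\ll\sigma^3$, then $\rho$ and $\delta$, and finally $\eps$. Positive constants $c,C$ never depend on $\rho$, $\delta$ or $\eps$. A quantity is called \emph{geometric} if it is also independent of $\sigma$ and $\kappa$.

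\subsection{The domains}
Let $H^a=\re(\e^{\i\kappa}\Phi)$ and $H^r=\re(\e^{-\i\kappa}\Phi)$. Let $\Omega^{a,r}$ be the domain bounded by the two arcs of $\{H^{a,r}=0\}$ near $\Gamma_s,\Gamma_u$ and by their mirror images. Then $\mu_s\in\Omega^a$ and $\mu_u\in\Omega^r$. We write $\Omega$ for either domain. For $0<h\le h_0$, with $h_0=h_0(\kappa)$ small, put
\[
\Omega_h=\{\tau\in\Omega:F_h^\sharp<0\},\qquad F_h=H^{a,r}+h^{3/2}+\kappa^2h\sqrt r.
\]
On $\Omega_h$ we have $r\ge ch$, with $c$ geometric. On its upper half,
\begin{equation}\label{normal}
2\partial_\tau F_h=\e^{\pm\i\kappa}\lambda\,(1+O(\kappa^2)),
\end{equation}
where $\partial_\tau$ is the Wirtinger derivative. Thus $\Omega_h$ is a Jordan domain whose boundary is smooth except for two convex corners on the real axis. For $h<h'\le2h$, we have $F_{h'}-F_h\ge\kappa^2(h'-h)\sqrt r$. So $\Omega_h$ contains the disc of radius $c(h'-h)$ about each point of $\Omega_{h'}$.

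Let $\lambda'$ be an eigenvalue of $A(0,\tau)$ at a point $\tau\in\partial\Omega_h$. We call it \emph{free} if $\re(\lambda'v)>0$ for some unit vector $v$ pointing strictly into $\Omega_h$. At a corner, we call it \emph{bound} if $\re(\lambda'v)<0$ for all unit vectors $v$ in the closed tangent cone.

\begin{lemma}\label{geometry}
All eigenvalues are free at all points of $\partial\Omega_h$, except for the following, which are bound:
\begin{itemize}
\item for $\Omega^a_h$, all $n$ eigenvalues at the left corner;
\item for $\Omega^r_h$, the pair $\lambda,\nu$ at the right corner and the other $n-2$ eigenvalues at the left corner.
\end{itemize}
Uniformly in $h$, the inequalities hold with margin $c|\lambda'|$, and for free eigenvalues $v$ can be chosen at an angle at least $c$ from the boundary.
\end{lemma}

\begin{proof}
At a smooth point of the upper boundary, $\lambda'$ is free unless it is a positive multiple of $\partial_\tau F_h$. By \eqref{normal}, $\lambda$ makes an angle $\kappa+O(\kappa^2)$ with that ray. By \ref{B1} and compactness, the other eigenvalues make an angle with it that is bounded below. The lower boundary follows by symmetry.

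Along the upper boundary of $\Omega_h^a$, the function $H$ decreases from left to right at the rate $(\kappa+O(\kappa^2))|\lambda|$. Along the upper boundary of $\Omega^r_h$, it increases at this rate. Along the lower side leaving either corner, $H$ decreases at a rate bounded below, because $\beta>0$. This proves the claims for $\lambda$ at the corners, and those for $\nu$ follow by symmetry. At the right corner, the other eigenvalues are free with $v=-1$.

It remains to treat the other eigenvalues at the left corner. Let $\mathfrak n$ be the outer unit normal of $\Omega_h^a$, turned continuously at the corners. Since $\det A$ has no zeros in $\operatorname{cl}\Omega^a_h$, the function $\det(\mathfrak nA)$ winds $n$ times around the origin. By what has been shown, an eigenvalue of $\mathfrak nA$ can cross $(0,\infty)$ only while $\mathfrak n$ turns at the left corner, and each does so at most once. So all $n$ of them do.

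Letting $h,\kappa\to0$, we find that $\re(\lambda'v)\le0$ for every eigenvalue $\lambda'$ of $A(\mu_s)$ and every $v$ in the limiting tangent cone. Equality would put $\lambda'$ on the ray of $\lambda$ or of $\nu$. For $\lambda'\ne\lambda,\nu$, this is excluded by \ref{B1}. The strict inequalities persist for small $\kappa$ and $h$.
\end{proof}

\section{Analytic continuation of the slow states}\label{s3}
\subsection{The linear problem}
At the left and right corners of $\Omega_h$, let $\Pi_-$ and $\Pi_+$ be the spectral projections of $A(x,\tau)$ that continue the projections onto the bound eigenvalues. Their ranks add up to $n$.

\begin{lemma}\label{inverse}
Let $R_0$ be large and $R_0\eps^{2/3}\le h\le h_0$. For each $x$ and each bounded holomorphic $g$ on $\Omega_h$, the equation $\eps\partial_\mu w-Aw=g$ has a unique solution with $\Pi_\pm w=0$ at the respective corners. It satisfies
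\[
\sup r|w|\le C\sup\sqrt r\,|g|,
\]
with $C$ independent of $h$ and $R_0$. It is holomorphic in $x$ if $g$ is.
\end{lemma}

\begin{proof}
Fix $(x,\tau)$. We claim that the identity is a sum of at most $n$ uniformly bounded spectral projections $\Pi$ of $A(x,\tau)$ with the following property. To each $\Pi$ belongs a path in $\operatorname{cl}\Omega_h$, starting at $\tau$ and parametrized by arclength $s$, along which
\begin{equation}\label{decay}
\big\|\e^{-(\mu(s)-\mu(0))A(x,\tau)/\eps}\,\Pi\big\|\le C\e^{-cs\sqrt r/\eps}.
\end{equation}
The path either has length $cr$ or ends at a corner where the eigenvalues of $\Pi$ are bound.

Indeed, at distance at least $cr$ from the boundary, we take a segment in a direction $v$ with $\re(\lambda'v)\ge c|\lambda'|$. Near the boundary, for a free eigenvalue, we take a segment in the direction given by Lemma \ref{geometry}. It stays in $\Omega_h$ by \eqref{normal}. For bound eigenvalues near a corner, we move horizontally outward to the boundary and then along it to the corner. Near the folds, the small simple eigenvalue has its own projection and is controlled by \eqref{near}. The remaining part of $A$ is continuous and invertible on a compact set. A finite covering therefore gives uniform spectral groups and constants, and the claim follows.

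Let $w$ be a solution satisfying the boundary conditions, and let $\fm=\sup r|w|$. We follow each path for the length $T\eps/\sqrt r\le CTR_0^{-3/2}r$, or until it ends. On this piece, $A$ differs from $A(x,\tau)$ by at most $CT\eps/r$. If the piece ends at a corner, then $|\Pi w|\le CT\eps\fm$ there. Variation of constants and \eqref{decay} give
\[
r|\Pi w(\tau)|\le C\big(\e^{-cT}+T\eps r^{-3/2}\big)\fm+C\sup\sqrt r\,|g|.
\]
We sum over $\Pi$ and choose first $T$ and then $R_0$ large. This proves the estimate, and hence uniqueness. The boundary conditions are $n$ linear equations on an $n$-dimensional affine space of solutions. So uniqueness gives existence and holomorphic dependence on $x$.
\end{proof}

\subsection{The attracting and repelling states}
Put $\cP u=\eps\partial_\mu u-\delta\eps^2D\nabla^2u-f(u,x,\mu,\eps)$ and
\[
G^{a,r}=\big\{\tau\in\Omega^{a,r}:(H^{a,r})^\sharp<-\kappa^2r^{3/2},\ r>R\eps^{2/3}\big\}.
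\]
Fix $L$ such that $Lr^{5/4}\ge10(|\Phi|^\sharp+r^{3/2})$ on $\Omega^a\cup\Omega^r$.

\begin{proposition}\label{states}
If $R$ is large, there are symmetric holomorphic functions $u^{a,r}$ on $\{|x|<18\}\times G^{a,r}$ with
\[
|\cP u^{a,r}|\le\e^{-Lr^{5/4}/\eps},\qquad|u^{a,r}-\phi-\eps\phi_1|\le C\eps^2r^{-5/2}.
\]
\end{proposition}

Since $r^{5/4}/\eps\ge\eps^{-1/6}$, the residual is $O(\eps^N\e^{-5(|\Phi|^\sharp+r^{3/2})/\eps})$ for every $N$.

\begin{proof}
\emph{Step 1: corrections on shrinking domains.} Let $L'$ be large and $\mathcal U_h=\{|x|<20-h\}\times\Omega_h$. Set $h_1=R_0\eps^{2/3}$ and $h_{k+1}=h_k+\eps h_k^{-1/4}/L'$, as long as $h_k\le h_0$. Put $u_1=\phi$ and $u_{k+1}=u_k+w_k$, where $w_k$ is given on $\mathcal U_{h_k}$ by Lemma \ref{inverse} with $g=-\cP u_k$. Then
\[
\cP u_{k+1}=-\delta\eps^2D\nabla^2w_k-\big[f(u_k+w_k)-f(u_k)-Aw_k\big].
\]
Let $N_k=\sup_{\mathcal U_{h_k}}\sqrt r\,|\cP u_k|$, so that $N_1\le C\eps$. Suppose that $N_j\le\e^{1-j}N_1$ for $j\le k$. Then $u_k$ and $u_{k+1}$ lie within $C\eps/r$ of $\phi$, and the bracket is bounded by $C\eps|w_k|/r$. Cauchy's estimate on polydiscs of radius $c(h_{k+1}-h_k)$ now gives
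\[
N_{k+1}\le C\Big(\frac{\delta\eps^2h_k^{-1/2}}{(h_{k+1}-h_k)^2}+\eps h_k^{-3/2}\Big)N_k\le C\big(\delta L'^2+R_0^{-3/2}\big)N_k\le N_k/\e,
\]
provided that $R_0$ is large and $\delta$ is small. This closes the induction.

For $2h_1\le h\le h_0$, let $u^{[h]}=u_k$, where $k$ is the last index with $h_k\le h$. Since $h_{j+1}^{5/4}-h_j^{5/4}\le2\eps/L'$, we have $k\ge cL'h^{5/4}/\eps$. So for $h\le h'\le h_0$,
\begin{equation}\label{family}
|u^{[h]}-\phi|\le C\eps/r,\qquad|\cP u^{[h]}|+|u^{[h]}-u^{[h']}|\le\e^{-cL'h^{5/4}/\eps}\quad\text{on }\mathcal U_{h'}.
\end{equation}
These functions are symmetric, by uniqueness in Lemma \ref{inverse}.

\emph{Step 2: gluing.} We first construct a holomorphic $E$ on $\Omega$ with $\re E\asymp r^{5/4}$. Take a Jordan domain that contains $\Omega$ and coincides near $\tau_*$ and $\bar\tau_*$ with sectors of opening $3\pi/4$. Let $\varpi$ map it conformally onto the strip $|\im\varpi|<3\pi/8$, sending the two vertices to $\pm\infty$. By Schwarz reflection, $\e^{-|\re\varpi|}\asymp r$. So $E=1/\cosh(5\varpi/4)$ will do.

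Define $G'$ like $G^{a,r}$, with $\kappa^2/2$ and $R/2$ in place of $\kappa^2$ and $R$. Each $\tau\in G'$ lies in $\Omega_h$ for all $h\le cr(\tau)$. Let $\chi_j(r)$ be a dyadic partition of unity, supported where $r\asymp2^{-j}$. Put $U=\sum_j\chi_ju^{[c2^{-j}]}$, with $c$ small and $R$ large. This function is holomorphic in $x$. By \eqref{family}, $|\partial_{\bar\tau}U|\le\e^{-cL'r^{5/4}/\eps}$. For small $c'>0$, the function
\[
U_1(x,\tau)=\frac1\pi\int_{G'}\e^{c'L'(E(\tau')-E(\tau))/\eps}\,\frac{\partial_{\bar\tau}U(x,\tau')}{\tau-\tau'}\,d^2\tau'
\]
satisfies $\partial_{\bar\tau}U_1=\partial_{\bar\tau}U$ and $|U_1|\le\e^{-cL'r^{5/4}/\eps}$, with a smaller $c$.

We let $u^{a,r}$ be the symmetric part of $U-U_1$. It is holomorphic, and locally it differs from one of the functions $u^{[h]}$, with $h\asymp r$, by at most $\e^{-cL'r^{5/4}/\eps}$. The constants $c$ do not depend on $L'$. For large $L'$, Cauchy's estimate therefore gives the bound on the residual.

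Finally, $w=u^{a,r}-\phi$ is $O(\eps/r)$ on $G'$. The equation and Cauchy's estimate give $Aw=\eps(\partial_\mu\phi-f_\eps)+O(\eps^2/r^2)$. Since $\|A^{-1}\|\le C/\sqrt r$, the second bound follows.
\end{proof}

\subsection{The difference near the fold}
On $G=G^a\cap G^r$, put $\Delta=u^a-u^r$. In the upper half-plane, put $a=\e^{-S/\eps}\Delta$. Define $z$ by
\[
\tfrac43z^{3/2}=-\tfrac23\lambda_1(x)t^3/\eps,
\]
with $\arg z$ near $0$ along the bisector of $\cD$ at $\tau_*$. Thus $z$ is a multiple of $\hat\mu=\eps^{-2/3}(\mu-\mu_*(x))$. The arcs $\Gamma_s$ and $\Gamma_u$ leave the fold in the directions $\arg z=-\pi/3$ and $\arg z=\pi/3$, up to $O(\rho)$.

\begin{lemma}\label{airy}
As $\eps\to0$, locally uniformly for $|x|<18$, $|\arg z|\le\pi/6$ and $|z|$ large,
\[
a/b_0=\big(1+O(|z|^{-3/2})\big)\xi_0+o(1).
\]
\end{lemma}

\begin{proof}
The functions $\hat u=\eps^{-1/3}(u^{a,r}-u_*(x))$ are holomorphic and locally bounded in $(x,\hat\mu)$, on sectors with a disc removed. The diffusion term in $\cP u^{a,r}$ is $O(\eps)$ there. Hence
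\[
\partial_{\hat\mu}\hat u=\eps^{-1/3}A(x,\mu_*(x))\hat u+f_\mu\hat\mu+\tfrac12f_{uu}[\hat u,\hat u]+O(\eps^{1/3}).
\]
By \eqref{fold} and Proposition \ref{states}, every limit of $\hat u$ has the form $U\xi_0$, where
\[
\partial_{\hat\mu}U=\tfrac12\lambda_1(U^2-\hat\mu),\qquad U=\hat\mu^{1/2}+O(1/\hat\mu).
\]
The solutions of this Riccati equation are $U=\hat\mu^{1/2}z^{-1/2}Y'(z)/Y(z)$, where $Y''=zY$.

The sector for $u^a$ contains a ray with $\arg z$ slightly less than $-\pi/3$. On this ray, $Y'/Y\sim z^{1/2}$ forces $Y$ to be recessive. So $Y$ is a multiple of $\operatorname{Ai}(\e^{2\pi\i/3}z)$, that is, of $\operatorname{Bi}+\i\operatorname{Ai}$. In the same way, $Y=\operatorname{Bi}-\i\operatorname{Ai}$ for $u^r$. The limits are thus unique, and Montel's theorem gives convergence.

The Wronskian $\operatorname{Ai}\operatorname{Bi}'-\operatorname{Ai}'\operatorname{Bi}=1/\pi$ and the expansions of the Airy functions \cite[Ch.~9]{NIST} yield
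\[
U^a-U^r=\frac{-2\i\,\hat\mu^{1/2}}{\pi z^{1/2}(\operatorname{Ai}^2+\operatorname{Bi}^2)}=-2\i\,\hat\mu^{1/2}\e^{-\frac43z^{3/2}}\big(1+O(|z|^{-3/2})\big).
\]
It remains to note that $S/\eps\to-\frac43z^{3/2}$ and $\eps^{-1/3}b_0\to-2\i\hat\mu^{1/2}$.
\end{proof}

\section{Computing the splitting}\label{s4}
\subsection{An upper bound}
Let $\cL=\eps\partial_\mu-\delta\eps^2D\nabla^2-A$.

\begin{lemma}\label{maxp}
Let $N\subset G$ be open and contain the disc of radius $cr$ about each point of a set $N'$. Let $\psi\in C^2(N)$ be real, with first derivatives bounded by $C\sqrt r$ and second derivatives bounded by $C/\sqrt r$. Suppose that
\begin{equation}\label{nonchar}
\operatorname{dist}\big(2\partial_\tau\psi,\operatorname{spec}A(0,\tau)\big)\ge c\sqrt r\quad\text{on }N'.
\end{equation}
Then there are $R_1$ and $C'$ with the following property. Let $w$ be holomorphic on $\{|x|<j+1\}\times N$, where $1\le j\le17$, with
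\[
|w|\le\sqrt r\,\e^{(\psi+Cr^{3/2})/\eps},\qquad|\cL w|\le C\eps|w|/r+r\e^{\psi/\eps}.
\]
If $|w|\le\sqrt r\,\e^{\psi/\eps}$ wherever $\tau\notin N'$ or $r\le R_1\eps^{2/3}$, then $|w|\le C'\sqrt r\,\e^{\psi/\eps}$ for $|x|\le j$.
\end{lemma}

\begin{proof}
Let $\chi(x)=C_0(|x|^2-j^2)_+^2$, with $C_0$ large. Let $\fm$ be the supremum of $|w|r^{-1/2}\e^{-(\psi+\chi)/\eps}$. Suppose that $\fm>2$, and take a point $P$ where this quotient exceeds $\fm/2$. At $P$, we have $\tau\in N'$, $r>R_1\eps^{2/3}$ and $\chi\le Cr^{3/2}$. The last inequality gives $|x|\le j+\frac12$ and $|\nabla\chi|\le Cr^{3/4}$.

On the polydisc of radius $\varrho=\eps^{1/2}r^{1/4}\le R_1^{-3/4}r$ about $P$, we can write $\psi+\chi=(\psi+\chi)(P)+\re l+O(\eps)$. Here $l$ is complex affine, $l(P)=0$ and $\partial_\tau l=2\partial_\tau\psi(P)$. So $\e^{-l/\eps}w$ is bounded there by $C|w(P)|$. Since $\eps/\varrho\le R_1^{-3/4}\sqrt r$, Cauchy's estimate gives, at $P$,
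\[
|\eps\partial_\tau w-2(\partial_\tau\psi)w|\le CR_1^{-3/4}\sqrt r\,|w|,\qquad|\eps^2\nabla^2w|\le Cr|w|.
\]
Consequently,
\[
\big|(2\ell_1^{-1}\partial_\tau\psi-A)w\big|\le C(R_1^{-3/4}+\delta)\sqrt r\,|w|+r\e^{\psi/\eps}.
\]
By \eqref{nonchar} and \eqref{near}, the matrix on the left has an inverse of norm at most $C/\sqrt r$. For large $R_1$ and small $\delta$, we conclude that $\fm\le C'$.
\end{proof}

We will use symmetric weights. Given $\psi_+$ on the upper half-plane, we smooth $\psi_+^\sharp$ by setting $\psi(\tau)=\psi_+(\re\tau+\i k(\im\tau))$. Here $k$ is smooth and even, $|k'|\le1$, and $k(y)=|y|$ outside a short interval. Near the real axis, $2\partial_\tau\psi$ is then as close as we like to the vertical segment joining $2\partial_\tau\psi_+$ to its conjugate. By \ref{A1}, this segment misses the spectrum of $A$ if
\begin{equation}\label{seg}
2\partial_\tau\psi_+\text{ is close to }\lambda\quad\text{and}\quad|\im2\partial_\tau\psi_+|<\beta\qquad\text{on the real axis.}
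\end{equation}

\begin{lemma}\label{rough}
There is a geometric constant $C_1$ such that $|\Delta|\le C\sqrt r\,\e^{(H^\sharp+C_1\sigma r^{3/2})/\eps}$ for $|x|\le17$ and $\tau\in G$.
\end{lemma}

\begin{proof}
By Proposition \ref{states}, $|\Delta|\le C\sqrt r$ and $|\cL\Delta|\le C\eps|\Delta|/r+2\e^{-Lr^{5/4}/\eps}$. Take
\[
\psi_+=(1-\sigma)H+\sigma^2r^{3/2},\qquad N=G,\qquad N'=\{\tau\in G:H^\sharp<-\sigma^3r^{3/2},\ r>2R\eps^{2/3}\}.
\]
The condition on discs holds because $\kappa\ll\sigma^3$. We have $2\partial_\tau\psi_+=(1-\sigma)\lambda+O(\sigma^2\sqrt r)$, and $\lambda$ is simple. So \eqref{seg} and \eqref{nonchar} hold. Where $H^\sharp\ge-\sigma^3r^{3/2}$, we have $\psi\ge0$. Where $r=O(\eps^{2/3})$, the quotient $\psi/\eps$ is bounded. Lemma \ref{maxp} therefore applies to a small constant multiple of $\Delta$.
\end{proof}

\subsection{Transport of the amplitude}
Put $\zeta=-\Phi(\tau)$. The curve $\{\zeta>0\}$ enters $\cD$ from $\tau_*$ as a line of steepest descent of $H$. Since $H$ has no critical points in $\operatorname{cl}\cD\setminus\{\tau_*\}$ and vanishes on the arcs, the curve reaches $(\mu_s,\mu_u)$. Fix a point $\tau_p=\mu_2+\i d$ on it, close to its end. We take it so close that the disc $|\tau-\mu_2|\le7d$ lies in the domain of $S$ and, for small $\kappa$, in $G$, and that $H<0$ and $\partial H/\partial\im\tau>0$ on this disc. These choices are geometric.

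\begin{proposition}\label{carry}
There is a geometric $d_1\in(0,d/2)$ such that, if $\sigma$ is small, $a\to a_0$ as $\eps\to0$, uniformly for $|x|\le13$ and $|\tau-\tau_p|\le d_1$.
\end{proposition}

\begin{proof}
Choose $\zeta_1>\zeta(\tau_p)$ and a small $\theta_1>0$ such that $\zeta$ is a coordinate on a subset $\{0<|\zeta|\le\zeta_1,\ |\arg\zeta|\le\theta_1\}$ of $\cD$. There $|\zeta|\asymp r^{3/2}$. With $R_2$ large, we work on the compact set
\[
K=\{|x|\le16,\ R_2\eps\le|\zeta|\le\zeta_1,\ |\arg\zeta|\le\theta_1\}.
\]

\emph{Step 1: a local estimate.} By Proposition \ref{states}, the mean of $f_u$ over the segment from $u^r$ to $u^a$ equals $A+\eps A_1+B$, where
\[
|B|\le C\eps^2r^{-5/2}\le\eps^{3/2}r^{-7/4}\quad\text{on }K.
\]
Put $\cQ=\eps\cQ_1-\delta\eps^2D\nabla^2-B$ and $q=\delta\nabla S\cdot\nabla S$. By \eqref{HJ}, the equation for $\Delta$ becomes
\begin{equation}\label{conj}
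(A+qD-\Lambda)a=\cQ a,
\end{equation}
up to an error that is $O(\eps^N)$ for every $N$.

Let $\cR$ be the reduced resolvent, so that $\cR(A+qD-\Lambda)=\mathrm{Id}-\xi\xi^*$, $\cR\xi=0$ and $\xi^*\cR=0$. It is holomorphic in $(x,t)$ and bounded. With $b=\xi^*a$, equation \eqref{conj} is equivalent to $a=b\xi+\cR\cQ a$ together with $\xi^*\cQ a=0$. Substituting the first of these into the second gives the equivalent system
\begin{equation}\label{split}
a=b\xi+\cR\cQ a,\qquad\cV b=\mathcal Ka:=\eps^{-1}\xi^*\big[(\delta\eps^2D\nabla^2+B)(\xi\xi^*a)-\cQ\cR\cQ a\big].
\end{equation}

Suppose that $|a|\le\fm'$ on a polydisc in $K$ of radius $\varrho$, where $\eps\le\varrho\le cr$ and $\fm'\ge\eps$. By Cauchy's estimate, each application of $\cQ$ costs a factor $C\eps/\varrho$ when the radius is halved. So, at the center,
\begin{equation}\label{local}
|a-b\xi|\le C\frac\eps\varrho\fm',\qquad|\cV b|\le C\Big(\frac\eps{\varrho^2}+\eps^{1/2}r^{-7/4}\Big)\fm',
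\end{equation}
with geometric constants.

\emph{Step 2: $a/b_0$ is bounded.} Fix $g_0$ with $(\zeta(\tau_p)/\zeta_1)^{1/3}<g_0<1$. With $\gamma$ small and $C_2$ large, set
\begin{gather*}
g=(|x|^2-15^2)_+^2+(\arg\zeta/\theta_1)^2+(|\zeta|/\zeta_1)^{1/3}-g_0,\\
\Psi=\gamma|\zeta|g_+^2+\eps C_2\big(|\zeta|^{1/3}-(\eps/|\zeta|)^{1/2}\big),\qquad W=|b_0|\e^{\Psi/\eps}.
\end{gather*}
Let $\fm$ be the maximum over $K$ of $\max\{|b|,|a-b\xi|\}/W$, attained at $P$. We may assume that $\fm\ge1$. By Lemma \ref{rough} and \eqref{near}, $|a|\le C\sqrt r\,\e^{(C_1+1)\sigma r^{3/2}/\eps}$. If $\sigma\ll\gamma$, this bounds $\fm$ independently of $\eps$ whenever $g(P)\ge(1-g_0)/2$ or $|\zeta(P)|\le2R_2\eps$. We show that no other case occurs. All constants in this argument are geometric.

In any other case, $K$ contains a polydisc of radius $cr$ about $P$. Define $\varrho$ by
\[
\eps/\varrho=\gamma\sqrt r\,g_++\eps^{1/2}r^{-1/4}\quad\text{at }P.
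\]
The first derivatives of $\gamma|\zeta|g_+^2$ are $O(\gamma\sqrt r\,g_+)$, and its second derivatives are $O(r^{-1/2})$. For large $R_2$, it follows that $W\le CW(P)$ on the polydisc of radius $\varrho$. So \eqref{local} holds with $\fm'=C\fm W(P)$.

For small $\gamma$, the first inequality in \eqref{local} shows that the maximum is attained by $|b|/W$. Thus $P$ is a critical point of $\log|b/b_0|-\Psi/\eps$. This gives $\cV b/b=2V\Psi/\eps$ at $P$, where $V$ acts by Wirtinger derivatives. The second inequality in \eqref{local} yields
\[
|V\Psi|\le C\big(\gamma^2rg_+^2+\eps r^{-1/2}+\eps^{3/2}r^{-7/4}\big).
\]

On the other hand, $V$ is a scalar close to $1$ times $\partial_\tau+O(\delta\sqrt r)\partial_x$. We have $|2\partial_\tau\Psi|\ge|\lambda|\,\partial\Psi/\partial|\zeta|$ and $|\partial_x\Psi|\le C\gamma r^{3/2}g_+$. For small $\delta$, these give
\[
|V\Psi|\ge c\gamma\big(\sqrt r\,g_+^2+rg_+\big)+cC_2\big(\eps r^{-1/2}+\eps^{3/2}r^{-7/4}\big).
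\]
The two bounds are incompatible for a small $\gamma$ and a large $C_2$, both geometric. Hence $|a|\le C\sqrt r$ on $K\cap\{g\le0\}$, where $C$ may now depend on $\sigma$ and $\kappa$.

\emph{Step 3: the limit.} Choose $\zeta_2>\zeta(\tau_p)$ and $\theta_2>0$ such that $g\le-c$ for $|x|\le15$, $|\zeta|\le\zeta_2$ and $|\arg\zeta|\le\theta_2$. On the part of this set where $|x|\le14$ and $|\zeta|\ge2R_2\eps$, we apply \eqref{local} with $\varrho=cr$. This gives
\[
|a-b\xi|\le C\eps r^{-1/2},\qquad|V(b/b_0)|\le C\big(\eps r^{-2}+\eps^{1/2}r^{-7/4}\big).
\]
We integrate along the characteristics that lie over the rays $\arg\zeta=\mathrm{const}$, starting from $|\zeta|=R_3\eps$. Along them, $x$ moves by $O(\delta)$, and $b/b_0$ changes by at most $C(\eps^{1/3}+R_3^{-1/2})$. By Lemma \ref{airy}, its initial value is $1+O(1/R_3)+o(1)$. Let $\eps\to0$ and then $R_3\to\infty$.
\end{proof}

\subsection{The splitting on the real axis}
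On the real axis, the mode $\e^{S/\eps}$ and its conjugate have the same size. We must separate them with an exponentially small relative error, since an error with a different wave number can grow faster than they do. Let
\[
\cL^r=\eps\partial_\mu-\delta\eps^2D\nabla^2-f_u(u^r,x,\mu,\eps).
\]

\begin{lemma}\label{WKB}
Let $N$ be a Jordan domain with analytic boundary, independent of $\eps$, whose closure lies in $G^r$ and in the domain of $S$. Let $N'\subset N$ be compact and contain the disc $|\tau-\tau_p|\le d_1$. There are holomorphic functions $a^{(i)}$, whose germs at $\tau_p$ do not depend on $N$, with the following property. For each small $c_0>0$, there is a $c>0$ such that $\hat a=\sum_{i<c_0/\eps}a^{(i)}$ satisfies, on $\{|x|\le10\}\times N'$,
\[
|a^{(i)}|\le C\e^{-i}\quad(i<c_0/\eps),\qquad\hat a\to a_0,\qquad\big|\e^{-S/\eps}\cL^r(\e^{S/\eps}\hat a)\big|\le\e^{-c/\eps}.
\]
Moreover, $|\hat a-a|\le\e^{-c/\eps}$ for $|\tau-\tau_p|\le d_1/2$. If $N$ and $N'$ are geometric, then $c_0$ and $c$ can be taken geometric.
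\end{lemma}

\begin{proof}
We define $\cQ$ and $\mathcal K$ as before, now with $B=f_u(u^r)-A-\eps A_1=O(\eps^2)$. Let $\mathcal Jg$ be the solution of $\cV\mathcal Jg=g$ that vanishes on $\tau=\tau_p$. Let $b^{(0)}$ solve $\cV b^{(0)}=0$ with $b^{(0)}=b$ on $\tau=\tau_p$. Put
\[
\cT=\cR\cQ+\xi\mathcal J\mathcal K,\qquad a^{(0)}=b^{(0)}\xi,\qquad a^{(i)}=\cT^ia^{(0)}.
\]
With these data on $\tau=\tau_p$, the system \eqref{split} for an unknown $w$ is equivalent to $w=a^{(0)}+\cT w$. By Proposition \ref{carry}, $a^{(0)}\to a_0$.

We label each characteristic by the value $y$ of $x$ at $\tau=\tau_p$. Let $\varsigma$ map $N$ conformally onto the unit disc, with $\varsigma(\tau_p)=0$. Put
\[
\mathrm d=1-|\varsigma|-(|y|-11)_+,\qquad\|w\|_j=\sup_{\mathrm d>0}\mathrm d^{\,j}|w|.
\]
Cauchy's estimate and radial integration in $\varsigma$ give, for any first derivative $\partial$,
\[
\|\partial w\|_{j+1}\le C(j+1)\|w\|_j,\qquad\|\mathcal Jw\|_{j+1}\le\frac C{j+1}\|w\|_{j+2}.
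\]

The operator $\cQ$ is a sum of terms $\eps^l\times(\text{an operator of order at most }l)$ with $l=1,2$. The operator $\mathcal K$ is a sum of terms $\eps^l\times(\text{an operator of order at most }l+1)$ with $l=1,2,3$. Let $k=\lceil c_0/\eps\rceil$. Then $\cT$ is a finite sum of terms, each of which maps $\|\cdot\|_j$ to $\|\cdot\|_{j+l}$ with norm at most $(C\eps k)^l$, for some $l\in\{1,2,3\}$ and all $j\le3k$. The constant $C$ is geometric if $N$ is, because the zeroth order term $\eps^{-1}B$ is $o(\eps k)$. It follows that
\begin{equation}\label{iter}
|\cT^iw|\le\e^{-i}\|w\|_0\qquad\text{for }i\le k,\text{ wherever }\mathrm d\ge Cc_0.
\end{equation}

For small $c_0$, this region contains a neighborhood of $\{|x|\le10\}\times N'$. Each $a^{(i)}$ with $i\ge1$ tends to zero with $\eps$, so $\hat a\to a_0$. Also, $\hat a-a^{(0)}-\cT\hat a=-a^{(k)}$ is exponentially small. By Cauchy's estimate, so is the residual of $\hat a$ in \eqref{conj}.

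On the disc $|\tau-\tau_p|<d_1$, the function $a$ is bounded, and the two definitions of $B$ differ by $O(|\Delta|)=O(\e^{-c/\eps})$. On a slightly smaller disc, therefore, $a=a^{(0)}+\cT a+g$ with $|g|\le\e^{-c/\eps}$. Iterating gives
\[
a-\sum_{i<k}a^{(i)}=\cT^ka+\sum_{i<k}\cT^ig.
\]
Now \eqref{iter}, applied with this disc in place of $N$, proves the last claim.
\end{proof}

\begin{proposition}\label{splitting}
There are $\mu_+\in(\mu_u,\mu_1)$, $c>0$ and a function $Z=\e^{S/\eps}\hat a$, holomorphic near $\{|x|\le9\}\times[\mu_2-d,\mu_+]$, such that $\hat a\to a_0$ and $|\cL^rZ|\le\e^{(H-c)/\eps}$ on this set, and
\[
|u^a-u^r-Z-\widetilde Z|\le\e^{(H-c)/\eps}\qquad\text{for }\tau\in[\mu_2-d,\mu_2+d].
\]
\end{proposition}

\begin{proof}
We first apply Lemma \ref{WKB} to the discs of radii $6d$ and $5d$ about $\mu_2$. Put $w=\Delta-Z-\widetilde Z$. On the smaller disc, $H^\sharp(\tau)=\max\{H(\tau),H(\bar\tau)\}<0$, and $\cL^r\Delta$ is $O(|\Delta|^2)$ up to the residuals of $u^{a,r}$. For small $\sigma$, Lemmas \ref{rough} and \ref{WKB} give
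\[
|w|\le\e^{(H^\sharp+C\sigma)/\eps},\qquad|\cL^rw|\le\e^{(H^\sharp-c)/\eps}.
\]
They also give $|w|\le\e^{(H^\sharp-c)/\eps}$ within distance $d_1/2$ of $\tau_p$ and $\bar\tau_p$. Here $c$ and $C$ are geometric.

We now apply Lemma \ref{maxp}. Let $N$ be the disc of radius $5d$ about $\mu_2$, with the closed discs of radius $d_1/4$ about $\tau_p,\bar\tau_p$ removed. Define $N'$ in the same way, with the radii $4d$ and $d_1/2$. Take
\[
\psi_+=H+\gamma_1(|\tau-\tau_p|-2d),\qquad2\partial_\tau\psi_+=\lambda+\gamma_1\frac{\overline{\tau-\tau_p}}{|\tau-\tau_p|},
\]
with $\gamma_1$ small and geometric. The last term has modulus $\gamma_1$, and its imaginary part is positive for real $\tau$. So \eqref{seg} and \eqref{nonchar} hold.

Near $\tau_p$, we have $\psi_+\ge H-c/2$. On the upper half of the outer annulus, we have $\psi_+\ge H+\gamma_1d$. If $\sigma\ll\gamma_1d$, the hypotheses on $w$ are therefore satisfied. Since $\psi_+\le H-\gamma_1d/2$ on $[\mu_2-d,\mu_2+d]$, the lemma gives the asserted bound on $w$.

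The parameters $\sigma$ and $\kappa$ are now fixed. Choose $\mu_+>\mu_u$ such that $[\mu_2-d,\mu_+]$ lies in $G^r$ and in the domain of $S$. We apply Lemma \ref{WKB} to a thin neighborhood of the union of this interval and the disc of radius $5d$. This only requires a smaller $c_0$, which changes $\hat a$ on the disc by an exponentially small amount. By \eqref{near}, the claims follow with a smaller $c$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}
In this section, $x$ and $\mu$ are real. We recall that $\tau=\mu+O(\rho)$.

\begin{lemma}\label{green}
For each $\vartheta>0$, there are $\theta,C>0$ such that the fundamental solution $\mathcal G(\mu,\mu',x)$ of $\eps\partial_\mu w=\delta\eps^2D\nabla^2w+A(0,\mu)w$ on $\R^m$ satisfies, for $\mu_0\le\mu'\le\mu\le\mu_1$,
\[
\int|\mathcal G(\mu,\mu',x)|\,\e^{\theta|x|/(\eps\sqrt\delta)}\,dx\le C\exp\Big(\frac1\eps\int_{\mu'}^\mu(\alpha+\vartheta)\Big).
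\]
For $\delta=0$, $\mathcal G$ is a point mass with the same bound.
\end{lemma}

\begin{proof}
We use the variables $X=x/(\eps\sqrt\delta)$ and $T=(\mu-\mu')/\eps$. The integral defines a norm that is submultiplicative under convolution.

First we freeze $A$. We use \ref{B2} and compactness for bounded wave vectors $k$, and the condition on $D$ for large $k$. For small $\theta$, they give
\[
\|\e^{T(A-(k\cdot k)D)}\|\le C\e^{(\alpha+\vartheta/4-c|k|^2)T},\qquad|\im k|\le2\theta.
\]
Shifting the contour in the Fourier integral bounds the kernel by $CT^{-m/2}\e^{(\alpha+\vartheta/4)T-2\theta|X|}$. So its norm is at most $C\e^{(\alpha+\vartheta/4)T}$ for $T\ge1$. For $T\le1$, the norm is bounded, because $A$ is a bounded perturbation of $D\nabla^2$, whose kernel has Gaussian bounds.

Fix $T_0$ with $C\le\e^{\vartheta T_0/4}$. On each interval of length $T_0$, Duhamel's formula shows that the true propagator differs from the frozen one by $O(\eps)$ in norm. Multiplying the bounds over consecutive intervals proves the lemma.
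\end{proof}

Suppose that $\psi(x,\mu)$ has Lipschitz constant at most $\theta/\sqrt\delta$ in $x$, and that $\partial_\mu\psi\ge\alpha+\vartheta+\vartheta'$ with $\vartheta'>0$. Lemma \ref{green} then gives
\begin{equation}\label{duhamel}
|F|\le\e^{\psi/\eps}\quad\Longrightarrow\quad\Big|\frac1\eps\int_{\mu_0}^\mu\mathcal G(\mu,\mu')*F(\mu')\,d\mu'\Big|\le\frac C{\vartheta'}\,\e^{\psi/\eps}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: an approximate solution.} We work on $|x|\le4$ and $\mu_0\le\mu\le\mu_+$, decreasing $\mu_+>\mu_u$ when necessary. Let $Y=\e^{\re S/\eps}$. Let $\chi_0$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Using fixed cutoffs in $\mu$, we define $\hat u$ to be successively
\[
\phi,\qquad u^a,\qquad u^r+2\chi_0(Y)\re Z.
\]
The first transition takes place on a compact interval in $G^a\cap(\mu_0,\mu_s)$, where $H>0$. The second takes place in $(\mu_2-d/2,\mu_2+d/2)$.

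Fix $\mu_3$ with $\max\{\mu_2+d,\mu_H\}<\mu_3<\mu_u$, and fix $C_0>1+\max|\alpha|$. Put
\begin{align*}
\psi_1&=\min\{0,\ H(\mu)-c_1+2\vartheta(\mu-\mu_0)\},\\
\psi_2&=2\re S(x,\max\{\mu,\mu_3\})-C_0(\mu_3-\mu)_+.
\end{align*}
The residual $\cP\hat u$ is $O(\eps)$ until the end of the first transition. Between the transitions, it is bounded by Proposition \ref{states}. From then on, it is $O(\e^{(H-c)/\eps}+Y^2)$ by Proposition \ref{splitting}; where $Y\ge1$, we only use that it is bounded. On $[\mu_2-d,\mu_3]$, we have $Y^2\le\e^{(H-c)/\eps}$. So for small $c_1>0$,
\begin{equation}\label{res}
|\cP\hat u|\le C\eps\,\e^{\psi_1/\eps}+C\e^{\psi_2/\eps},\qquad|\hat u-\phi|\le C\eps+C\e^{\psi_2/(2\eps)}.
\end{equation}

Next we arrange that $H(\mu_+)<c_1/4$. We choose $\vartheta$ so small that
\[
2\vartheta(\mu_1-\mu_0)<c_1/4,\qquad\alpha\le-2\vartheta\ \text{on }[\mu_0,\mu_s],\qquad\alpha\ge3\vartheta\ \text{on }[\mu_3,\mu_+].
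\]
Then $\psi_1(\mu_0)=0$, and $\psi_1\le-c_1/2$ on $[\mu_s,\mu_+]$. For small $\rho$ and $\delta$, we also have $\partial_\mu\psi_j\ge\alpha+2\vartheta$ for $j=1,2$, and $\mu_3<\mu_b(x)<\mu_+$.

\emph{Step 2: the error.} The function $w=u-\hat u$ is bounded. By \eqref{res}, it satisfies
\[
\eps\partial_\mu w-\delta\eps^2D\nabla^2w-A(0,\mu)w=F,\qquad|F|\le C\big((\rho+\eps)|w|+|w|^2+\eps\e^{\psi_1/\eps}+\e^{\psi_2/\eps}\big),
\]
where $C$ depends on $M$. We claim that $|w|\le W:=W_1+W_2+W_3$, where
\begin{gather*}
W_1=\eta_1\e^{\psi_1/\eps},\qquad W_2=\eta_1^{-1}\e^{\psi_2/\eps},\qquad W_3=\e^{\psi_3/\eps},\\
\psi_3=K_2\big(\mu-\mu_b(x)+K_1\eps+2(\mu_1-\mu_0)(|x|-1)_+\big).
\end{gather*}
Here $\eta_1$ is small and $K_2$ is large. The steep weight $W_3$ accounts for the region where the oscillations have already become large. Given $\eta_1$, we choose $K_1$ so that $W_2\le\eta_1$ wherever $\psi_3\le0$. This is possible because $\psi_2$ vanishes at $\mu_b(x)$ and $\partial_\mu\psi_2\ge c$.

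The claim holds strictly for $|x|\ge2$, where $W_3$ is exponentially large. It also holds strictly at $\mu=\mu_0$ if $\eta_0<\eta_1$. Suppose that it holds up to some time. Where $\psi_3\ge0$, we have $|w|^2\le CW_3$. Elsewhere, $|w|^2\le3(\eta_1W_1+\eta_1W_2+W_3)$. So, for $\eps\le\eta_1^2$,
\[
|F|\le C(\rho+\eta_1)(W_1+W_2)+CW_3.
\]

We apply Duhamel's formula to $\chi w$, where $\chi(x)$ equals $1$ for $|x|\le3$ and is supported in $|x|<4$. The interior gradient estimate for parabolic systems gives
\[
\eps\sqrt\delta\,|\nabla w|\le C\big(1+\sqrt{\eps/(\mu-\mu_0)}\big).
\]
The terms containing derivatives of $\chi$ are supported in $|x|\ge3$. By Lemma \ref{green}, they contribute at most $\exp((C-\theta/\sqrt\delta)/\eps)$ at points with $|x|\le2$. For small $\delta$, this is $o(W_1)$, and \eqref{duhamel} applies to all three weights. Hence, for $|x|\le2$,
\[
|w|\le C\Big(\frac{\eta_0}{\eta_1}+\rho+\eta_1+o(1)\Big)(W_1+W_2)+\frac C{K_2}W_3.
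\]
Here $C$ does not depend on $\eta_0$, $\eta_1$, $K_1$ or $K_2$. We choose $\eta_1$ and $K_2$, then $\eta_0$ and $\rho$, and then $\delta$, so that the right-hand side is at most $W/2$. The claim follows by continuity.

\emph{Step 3: conclusion.} Let $|x|\le1$ and $\mu_H\le\mu\le\mu_b(x)$. Then $W_1=O(\eps)$ and $W_2=O(\eps+Y^2)$. If $K_2\ge2\sup|\partial_\mu S|$, then also $W_3=O(Y^2)$. For $\mu\ge\mu_3$, we have
\[
\hat u=\phi+O(\eps)+2\re(\hat a\,\e^{S/\eps}),\qquad\hat a\to a_0.
\]
For $\mu\le\mu_3$, both $\hat u-\phi$ and $Y$ are $O(\eps)$. This proves \eqref{expansion}.
\end{proof}

\section{Proof of Proposition \ref{CGL}}\label{s6}
We scale $\mu$ by $\omega(x_0)$ and $z$ by $\omega(x_0)^{1/2}$. This reduces the assumptions to the case $\omega=1$, $I=I_0$. In this section, $o(1)$ refers to $I\to0$.

We treat $w=\bar z$ as an independent variable, and put $p=zw$, $P=\mu-\i-bp$ and $Q=\mu+\i-\bar bp$. The equilibria are given by $z=-I/P$ and $w=-I/Q$, where
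\[
F(p):=pPQ-I^2=0.
\]
At an equilibrium,
\[
A=\begin{pmatrix}P-bp&-bz^2\\-\bar bw^2&Q-\bar bp\end{pmatrix},\qquad\det A=F'(p).
\]
The characteristic polynomial depends only on $\mu$ and $p$. For small $p$, its roots are $\lambda=\mu-\i+O(p)$ and $\nu=\mu+\i+O(p)$.

Away from $\mu=\pm\i$, we take the simple root $p_1=O(I^2)$ of $F$. On $[-2,2]$, we have $\alpha=\mu-2p_1$, and \ref{A1} follows. The eigenvalues of $A-qD$ there are
\[
\alpha-q\re d\pm\big(|b|^2p_1^2-(1+2p_1\im b+q\im d)^2\big)^{1/2}.
\]
The square root is imaginary unless $q|\im d|\ge\frac12$, and its real part is always $O(I^2)$. This gives \ref{B2}.

Near $\mu=\i$, the cubic $F$ has a simple root $p_3=(\mu+\i)/\bar b+O(I^2)$. Its other two roots satisfy
\[
b(p_1+p_2)=\mu-\i+O(I^2),\qquad b^2(p_2-p_1)^2=(\mu-\i)^2+I^2g(\mu,I^2),
\]
where $g$ is holomorphic and $g(\i,0)=2\i b$. The last expression has two zeros $\mu^\pm=\i\pm I(\sqrt{-2\i b}+o(1))$. The square root is not real, because $\re b=1$. We label the zeros so that $\mu^-$ is the lower one, and we take $\mu_*=\mu^-$.

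On the rectangle $|\re\mu|\le2$, $0\le\im\mu\le\im\mu^-$, let $\hat\lambda$ be the branch of $((\mu-\mu^-)(\mu-\mu^+))^{1/2}$ close to $\mu-\i$. Near $\i$, the continuation of $p_1$ satisfies $b(p_2-p_1)=(1+o(1))\hat\lambda$. So $p_1=o(1)$ on the whole rectangle. Since $\lambda\nu=|b|^2(p_2-p_1)(p_3-p_1)$, we obtain
\[
\lambda=(1+o(1))\hat\lambda\quad\text{uniformly on the rectangle.}
\]
The branch is analytic in $(\mu-\mu^-)^{1/2}$ near $\mu^-$, and $\lambda$ has a simple zero in that variable.

It remains to find the arcs. Let $\theta=\arg(\mu-\mu^-)\in[-\pi,0]$. The angle $\theta'=\arg(\mu-\mu^+)$ lies between $\theta$ and $\arg(\mu^--\mu^+)$, and the latter stays in a compact subset of $(-\pi,0)$. Along rays from $\mu^-$, we have $\arg(\hat\lambda\,d\mu)=(3\theta+\theta')/2$. Hence $\re\Phi>0$ when $\theta$ is within a small fixed angle of $0$ or $-\pi$.

In the remaining sector, $\arg\hat\lambda=(\theta+\theta')/2$ stays in a compact subset of $(-\pi,0)$. So $\im\lambda<0$ there, and $\re\Phi$ increases with $\im\mu$. On the real axis, $\re\Phi=(\mu^2-1)/2+o(1)$. Therefore $\{\re\Phi=0\}$ is a graph through $\mu^-$ over an interval $[\mu_s,\mu_u]$ close to $[-1,1]$, and it lies in that sector. This proves \ref{A2} and \ref{A3}. Since $\im\lambda<0<\im\nu$ in the sector, \ref{B1} holds as well.

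Finally, let $I\equiv I_0\omega^{3/2}$. Then $\Phi(x,\mu)=\omega^2\Phi_1(s)$, where $s=\mu/\omega$ and $\Phi_1$ is the phase for $\omega=1$. As $I_0\to0$, we have, uniformly,
\[
\nabla\Phi=\omega\big(2\Phi_1(s)-s\Phi_1'(s)\big)\nabla\omega\to-\i\omega(s-\i)\nabla\omega,\qquad\xi^*D\xi=\Lambda_q\to d.
\]
The integral in \eqref{shift} is thus $\omega^3|\nabla\omega|^2$ times a constant, and this constant tends to
\[
-d\int_\i^1(s-\i)^2\,ds=\tfrac23(1+\i)d.
\]
Since $\alpha(x,\mu_u(x))/\omega$ is a constant that tends to $1$, the formula for $\mu_b$ follows. \qed

\section{Proof of Corollary \ref{delay}}\label{s7}
For real $(x,\mu)$ and small $\delta$, the vector $\xi$ is close to an eigenvector of a real matrix for a nonreal eigenvalue. So $\re a_0$ and $\im a_0$ are linearly independent. With $Y=\e^{\re S/\eps}$, this gives $|\re(a_0\e^{S/\eps})|\asymp Y$. By \eqref{expansion}, there is a $y_0\in(0,1)$ such that
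\[
cY-C\eps\le|u-\phi|\le CY+C\eps\qquad\text{whenever }\mu_H\le\mu\le\mu_b(x)\text{ and }Y\le y_0.
\]
On $[\mu_H,\mu_b(x)]$, the function $Y$ is exponentially small except near $\mu_b(x)$, where it increases to $1$. Let $\eta<cy_0/2$ and $\eps\ll\eta$. Then $|u-\phi|$ reaches $\eta$ before $Y$ reaches $y_0$, and at the first such time $Y\asymp\eta$. That is,
\[
\re S(x,\mu_\eta(x))=\eps(\log\eta+O(1)).
\]
Expanding $\re S$ about its simple zero $\mu_b(x)$ completes the proof. \qed

\end{document}
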